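\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\hat{\mathcal R}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bF}{\mathbf F}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1:}}

\begin{document}

\title{\bf Classification of the polynomial completions of the Ablowitz-Kaup-Newell-Segur integrable coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
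A completion of an integrable coupling is a non-triangular hierarchy obtained by perturbing the spectral matrix. For the Ablowitz-Kaup-Newell-Segur coupling, Shen, Li, Jin and Ma found a one-parameter completion. We determine all completions that come from polynomial perturbations of the diagonals of the blocks. Up to gauge transformations they form an explicit family with infinitely many parameters, and their differential order is unbounded. Each member is bi-Hamiltonian, and none can be made triangular by a local change of variables regular at zero. The proof rests on a normal form for perturbations of the spectral problem over any finite-dimensional commutative algebra.

\section{Introduction}

An integrable equation $u_t=K(u)$ can often be embedded in a larger integrable system
\begin{equation}\label{tri}
u_t=K(u),\qquad v_t=S(u,v),
\end{equation}
called an integrable coupling. The basic example adjoins the linearized equation \cite{MF}. Such systems arise from zero curvature equations over non-semisimple Lie algebras, and their Hamiltonians can be found from variational and component-trace identities \cite{MC,MZ}. For the Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy \cite{AKNS}, the simplest coupling uses the block matrices
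$\left[\begin{smallmatrix}A_1&A_2\\0&A_1\end{smallmatrix}\right]$ with $A_1,A_2\in\mathrm{sl}(2)$.

Shen, Li, Jin and Ma \cite{SLJM} showed that the triangular form \eqref{tri} can be broken without losing the Lax pair. Their completion process runs as follows.

\step{1} Add a function $h$ of the potentials $\bar u=(p,q,r,s)^T$ to the spectral parameter $\lambda$ in the spectral matrix $\bar U$.

\step{2} Solve $\bar W_x=[\bar U,\bar W]$ by a Laurent series in $\lambda$.

\step{3} Find a local diagonal term $\bar\Delta_m$ for which the zero curvature equation of $\bar U$ and $(\lambda^m\bar W)_++\bar\Delta_m$ is consistent.

\medskip
They carried this out for $h=\epsilon(ps+qr)$ and gave a bi-Hamiltonian formulation. Completions of other couplings appear in \cite{YLS,WFM}, and a related super hierarchy in \cite{HMXZ}. The scalar prototype is Kundu's gauge transformation of the nonlinear Schr\"odinger equation \cite{K84}, which has a vector version \cite{SC}. Kundu also proposed using higher conserved densities in the gauge function \cite{K06}. A different scalar example, with $h$ linear, is the Levi spectral problem \cite{Levi}. These works construct particular perturbations. Step 3 fails for most $h$, and we know of no description of the perturbations of the coupling for which it succeeds.

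In this paper we give such a description. We perturb both blocks:
\begin{equation}\label{U}
\phi_x=\bar U\phi,\qquad
\bar U=\left[\begin{array}{cc|cc}
\lambda+h&p&k&r\\ q&-\lambda-h&s&-k\\ \hline
0&0&\lambda+h&p\\ 0&0&q&-\lambda-h\end{array}\right].
\end{equation}
We call $(h,k)$ \emph{admissible} if Step 3 succeeds; Section 2 makes this precise. Put $D=d/dx$. Let $a_n$ be the $n$th diagonal coefficient of the scalar AKNS hierarchy, with $D^jp$ and $D^jq$ replaced by $(D-2h)^jp$ and $(D+2h)^jq$. For instance, $a_2=-\frac12pq$ and $a_3=\frac14(pq_x-qp_x)+hpq$.

\begin{theorem}\label{main}
Let $h,k$ be differential polynomials in $\bar u$ without constant terms.
\begin{enumerate}
\item[(a)] If $(h,k)$ is admissible, then a gauge transformation generated by differential polynomials either makes the hierarchy triangular or brings $(h,k)$ to the form
\begin{equation}\label{fam}
h=\delta pq+\epsilon(ps+qr),\qquad k=\epsilon'(ps+qr)+\sum_{n=2}^N\gamma_na_n,\qquad\epsilon\ne0.
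\end{equation}
\item[(b)] For every $N$ and all constants $\delta,\epsilon,\epsilon',\gamma_n$, the pair \eqref{fam} is admissible. Its flows are polynomial and bi-Hamiltonian, and they commute.
\item[(c)] No invertible local change of variables, regular at $\bar u=0$, makes a hierarchy \eqref{fam} triangular. No such change tangent to the identity connects two different members of \eqref{fam}.
\end{enumerate}
\end{theorem}

The hierarchy of \cite{SLJM} is the case $\delta=0$, $k=0$. No bound is assumed on the degree or order of $h$ and $k$. The infinitely many parameters are an effect of the coupling: for the scalar AKNS problem, Section 3 shows that the only admissible polynomials are those of Levi and, up to total derivatives, of Kundu--Eckhaus.

Section 2 constructs the hierarchies. Section 3 proves parts (a) and (c). Section 4 establishes the bi-Hamiltonian structure, including the Jacobi identity and compatibility. Section 5 discusses the scope of the results.

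\section{Completions of the AKNS integrable coupling}

Write a block matrix as $A_1+\eta A_2$ with $\eta^2=0$. Then \eqref{U} becomes
\begin{equation}\label{UA}
\bar U=\begin{bmatrix}\lambda+\bh&\bp\\ \bq&-\lambda-\bh\end{bmatrix},\qquad
\bp=p+\eta r,\quad\bq=q+\eta s,\quad\bh=h+\eta k,
\end{equation}
over $\DD=\mathbb C[\eta]/(\eta^2)$. We shall allow any finite-dimensional commutative associative unital complex algebra $\A$ in place of $\DD$, as in \cite{SZ}. Bold letters are $\A$-valued, and $\bar u$ lists the components of $\bp,\bq$.

Let $\R$ be the ring of formal series $f=\sum_{n\ge0}f^{(n)}$, where $f^{(n)}$ is a homogeneous differential polynomial of degree $n$ in $\bar u$. It contains the Taylor series of all local functions regular at $\bar u=0$. We write $f\equiv g$ if $f-g$ is a total derivative. We assume that $\bh\in\A\otimes\R$ has no constant term, since a constant only shifts $\lambda$.

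Take
\[
\bar W=\begin{bmatrix}\ba&\bb\\ \bc&-\ba\end{bmatrix}
=\sum_{i\ge0}\begin{bmatrix}\ba_i&\bb_i\\ \bc_i&-\ba_i\end{bmatrix}\lambda^{-i},
\qquad\ba_0=1,\quad\bb_0=\bc_0=0,\quad\ba^2+\bb\bc=1.
\]
The equation $\bar W_x=[\bar U,\bar W]$ gives
\begin{equation}\label{rec}
D\ba_i=\bp\bc_i-\bq\bb_i,\quad
\bb_{i+1}=\tfrac12(D-2\bh)\bb_i+\bp\ba_i,\quad
\bc_{i+1}=-\tfrac12(D+2\bh)\bc_i+\bq\ba_i.
\end{equation}
The solution consists of the classical AKNS polynomials evaluated on the \emph{covariant jets}
\[
\bp_j=(D-2\bh)^j\bp,\qquad\bq_j=(D+2\bh)^j\bq.
\]
The first sets are
\begin{align*}
\bb_1&=\bp,&\bc_1&=\bq,&\ba_1&=0,\\
\bb_2&=\tfrac12\bp_1,&\bc_2&=-\tfrac12\bq_1,&\ba_2&=-\tfrac12\bp\bq,\\
\bb_3&=\tfrac14\bp_2-\tfrac12\bp^2\bq,&\bc_3&=\tfrac14\bq_2-\tfrac12\bp\bq^2,&\ba_3&=\tfrac14(\bp\bq_1-\bq\bp_1).
\end{align*}
If $\bp_j,\bq_j$ have weight $j+1$, then $\ba_i,\bb_i,\bc_i$ have weight $i$. In their monomials the number of $\bp$'s exceeds the number of $\bq$'s by $0,1,-1$ respectively. The part of $\ba_n$ quadratic in the covariant jets is
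\begin{equation}\label{quad}
\ba_n^{(2)}=-2^{1-n}\sum_{i+j=n-2}(-1)^j\bp_i\bq_j\equiv-(n-1)2^{1-n}\bq\bp_{n-2}.
\end{equation}

For $\kappa\in\A$ and $m\ge1$, let $\bar V=\kappa(\lambda^m\bar W)_++\mathrm{diag}(\bF,-\bF)$. The equation $\bar U_t-\bar V_x+[\bar U,\bar V]=0$ reads
\begin{equation}\label{flow}
\bp_t=2\kappa\bb_{m+1}+2\bF\bp,\qquad
\bq_t=-2\kappa\bc_{m+1}-2\bF\bq,\qquad\bh_t=D\bF.
\end{equation}
We call $\bh$ \emph{admissible} if, for all $m$ and $\kappa$, there is an $\bF\in\A\otimes\R$ without constant term for which the third equation follows from the first two. The initial data of \cite{SLJM} correspond to $\kappa=1+\eta$.

Since $\bp_j=D^j\bp+{}$terms of higher degree, and likewise for $\bq_j$, every element of $\R$ is a unique series in the covariant jets. Define commuting derivations $\partial$, $\partial_t$ and $Z_a$, $a\in\A$, by
\begin{align*}
\partial\bp_j&=\bp_{j+1},&\partial_t\bp_j&=2\kappa\,\partial^j\bb_{m+1},&Z_a\bp_j&=2a\bp_j,\\
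\partial\bq_j&=\bq_{j+1},&\partial_t\bq_j&=-2\kappa\,\partial^j\bc_{m+1},&Z_a\bq_j&=-2a\bq_j.
\end{align*}
Extending $Z_a$ linearly in $a$ over $\R$, we have $D=\partial+Z_{\bh}$. Let $D_t$ be the time derivative defined by the first two equations of \eqref{flow}. If the third holds, then $D_t\mp2\bF$ commutes with $D\mp2\bh$, so $D_t=\partial_t+Z_{\bF}$, and
\begin{equation}\label{ZC}
\partial_t\bh-\partial\bF+Z_{\bF}\bh-Z_{\bh}\bF=0.
\end{equation}
Conversely, \eqref{ZC} implies that $\partial_t+Z_{\bF}$ commutes with $D$ and therefore equals $D_t$. Thus \eqref{ZC} is the condition of admissibility. It determines $\bF$ uniquely, degree by degree.

We need the fluxes of the densities $\ba_n$; formulas of this kind go back to \cite{FNR}. Put
\[
\omega_{i,j}=\bb_i\bc_j-\bc_i\bb_j,\qquad S_{i,j}=2\ba_i\ba_j+\bb_i\bc_j+\bc_i\bb_j.
\]
The classical identity $\partial_t\bar W=[\kappa(\lambda^m\bar W)_+,\bar W]$ gives $\partial_t\ba_n=\kappa\sum_{i=0}^m\omega_{i,n+m-i}$. By \eqref{rec}, $\partial S_{i,j}=2(\omega_{i+1,j}-\omega_{i,j+1})$, and $\omega_{0,j}=0$. Hence every $\omega_{i,j}$ is a total derivative, and
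\begin{equation}\label{flux}
\partial_t\ba_n=\kappa\,\partial\Omega_{n,m},\qquad
\Omega_{n,m}=\frac12\sum_{l=0}^{m-1}(m-l)S_{l,n+m-1-l}.
\end{equation}

Now choose the following data:
\begin{itemize}
\item an ideal $I\subseteq\A$, and $\mu,\nu\in\A/I$ with $4\mu\nu=-1$;
\item linear maps $\alpha,\beta:\A\to\A$ that vanish on $I$ and induce on $\A/I$ the multiplications by $\mu,\nu$;
\item finitely many linear maps $\Lambda_n:\A\to I$, $n\ge2$.
\end{itemize}
The case $I=\A$, $\alpha=\beta=0$ is allowed. Set $\varrho(w)=\alpha(\nu w)+\beta(\mu w)$ and
\begin{align}
\bh&=\alpha(\bp)+\beta(\bq)+\sum_n\Lambda_n(\ba_n),\label{NF}\\
\bF&=\alpha(\kappa\bb_m)+\beta(\kappa\bc_m)+2\varrho(\kappa\ba_m)+\sum_n\Lambda_n(\kappa\Omega_{n,m}).\label{NFF}
\end{align}
On the right of \eqref{NF}, $\bh$ occurs only together with at least two potentials. So iteration gives a unique solution $\bh$ without constant term.

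Let us verify \eqref{ZC}. The $\Lambda$-terms cancel in $\partial_t\bh-\partial\bF$ by \eqref{flux}. They are killed by every $Z_a$ and take values in $I$, while $Z_a$ with $a\in I$ kills all of $\bh$ and $\bF$. They therefore drop out of \eqref{ZC}, and \eqref{rec} leaves
\begin{align*}
\partial_t\bh-\partial\bF&=2\alpha(\kappa\bp\ba_m)-2\beta(\kappa\bq\ba_m)-2\varrho\big(\kappa(\bp\bc_m-\bq\bb_m)\big),\\
Z_{\bF}\bh-Z_{\bh}\bF&=2\alpha(\bF\bp-\kappa\bh\bb_m)-2\beta(\bF\bq-\kappa\bh\bc_m).
\end{align*}
Modulo $I$ we have $\bh=\mu\bp+\nu\bq$ and $\bF=\kappa(\mu\bb_m+\nu\bc_m-\ba_m)$. Substituting these shows that the second line is the negative of the first. Thus \eqref{NF} is admissible.

In general this $\bh$ is an infinite series. Suppose, however, that $I=\A$ and that there are ideals with
\begin{equation}\label{chain}
\A=I_0\supset I_1\supset\dots\supset I_l=0,\qquad\Lambda_n(I_j)\subseteq I_{j+1}\quad(n\ge3).
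\end{equation}
Since $\ba_2$ does not contain $\bh$, the class of $\bh$ modulo $I_j$ determines the right side of \eqref{NF} modulo $I_{j+1}$. The iteration then stops after $l$ steps, so $\bh$, $\bF$ and all flows are polynomial. The same argument shows that \eqref{NF} has only one smooth solution $\bh$ for given smooth $\bp,\bq$. No condition is placed on $\Lambda_2$.

For $\A=\DD$ write $\ba_n=a_n+\eta e_n$. The chain $\DD\supset(\eta)\supset0$ and the maps
\[
\Lambda_2(1)=-2\delta+\gamma_2\eta,\quad\Lambda_2(\eta)=-2(\epsilon+\epsilon'\eta),\qquad
\Lambda_n(1)=\gamma_n\eta,\quad\Lambda_n(\eta)=0\quad(n\ge3)
\]
give exactly \eqref{fam}. As an example, take
\[
h=\epsilon(ps+qr),\qquad k=\gamma\left[\tfrac14(pq_x-qp_x)+hpq\right].
\]
The flow with $m=2$, $\kappa=1$ is
\begin{align*}
p_t&=\tfrac12p_{xx}-2hp_x-h_xp+E_0p,\\
q_t&=-\tfrac12q_{xx}-2hq_x-h_xq-E_0q,\\
r_t&=\tfrac12r_{xx}-2hr_x-2kp_x-h_xr-k_xp+E_0r+E_1p,\\
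s_t&=-\tfrac12s_{xx}-2hs_x-2kq_x-h_xs-k_xq-E_0s-E_1q,
\end{align*}
where
\begin{align*}
E_0&=-pq+\epsilon(qr_x+sp_x-ps_x-rq_x)-2h^2-4\epsilon kpq,\\
E_1&=-ps-qr+4hk+\gamma\left[\tfrac12p^2q^2+(p_x-2hp)(q_x+2hq)-\tfrac14(pq)_{xx}\right].
\end{align*}

\section{Classification of the completions}

\subsection{Normal form}

For $\bg\in\A\otimes\R$ without constant term, the \emph{gauge transformation} $\phi=\mathrm{diag}(e^{\bg},e^{-\bg})\tilde\phi$ gives
\[
\tilde\bp=e^{-2\bg}\bp,\qquad\tilde\bq=e^{2\bg}\bq,\qquad\tilde\bh=\bh-D\bg,\qquad\tilde\bF=\bF-D_t\bg.
\]
It is invertible in formal series and preserves admissibility. It multiplies the covariant jets by $e^{\mp2\bg}$, so it leaves each $\ba_n$ unchanged.

\begin{theorem}\label{formal}
For any $\A$, a perturbation $\bh$ is admissible if and only if it is gauge equivalent to one of the perturbations \eqref{NF}. The maps $\alpha,\beta,\Lambda_n$ are uniquely determined by $\bh$.
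\end{theorem}

Sufficiency was shown above. For necessity we use only $m=2$ and examine resonances, in the spirit of \cite{ZS}. In this subsection degrees refer to the covariant jets, and $\partial$ plays the role of the $x$-derivative. If $\bg$ starts in degree $n$, the transformation changes $\bh^{(n)}$ by $-\partial\bg^{(n)}$ and preserves lower degrees.

We use the symbolic method \cite{GD}. The symbol of a homogeneous differential polynomial of degree $n\geq1$ is the multilinear part of its value on $n$ exponentials $e^{\xi_ix}$. The polynomial is a total derivative exactly when its symbol vanishes on $\sum\xi_i=0$. Let $L_\kappa$ be the linear part of $\partial_t$, so that $L_\kappa\bp=\frac12\kappa\bp_2$ and $L_\kappa\bq=-\frac12\kappa\bq_2$. The derivation $L=L_1$ multiplies symbols by $\frac12\sum\pm\xi_i^2$. For $n\ge3$ this is a nonzero polynomial on $\sum\xi_i=0$. Hence
\begin{equation}\label{inj}
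Lf\equiv0\ \Longrightarrow\ f\equiv0\qquad\text{in degrees }n\ge3.
\end{equation}

\step{1} {\it Degrees one and two.} After a gauge transformation, $\bh^{(1)}=\alpha(\bp)+\beta(\bq)$ for some linear maps $\alpha,\beta$ of $\A$. Then $\bF^{(1)}=\frac12\alpha(\kappa\bp_1)-\frac12\beta(\kappa\bq_1)$. Put
\[
B_\alpha(a,b)=\alpha\big(\alpha(a)b-a\alpha(b)\big),\qquad
C(a,b)=\alpha\big(a\beta(b)\big)+\beta\big(b\alpha(a)\big),
\]
and define $B_\beta$ likewise. The quadratic part of \eqref{ZC} is
\[
L_\kappa\bh^{(2)}+B_\alpha(\kappa\bp_1,\bp)+B_\beta(\kappa\bq_1,\bq)
-C(\kappa\bp_1,\bq)-C(\bp,\kappa\bq_1)=\partial\bF^{(2)}.
\]
Let $H^{++},H^{+-},H^{--}$ be the symbols of the $\bp\bp$, $\bp\bq$, $\bq\bq$ parts of $\bh^{(2)}$ at wave numbers $(\xi,-\xi)$. They are polynomials in $\xi$, and
\begin{align*}
\tfrac12\xi\,[H^{++}(\kappa a,b)+H^{++}(a,\kappa b)]&=-B_\alpha(\kappa a,b)-B_\alpha(a,\kappa b),\\
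\tfrac12\xi\,[H^{+-}(\kappa a,b)-H^{+-}(a,\kappa b)]&=C(\kappa a,b)-C(a,\kappa b).
\end{align*}
The right sides do not depend on $\xi$, so all four expressions vanish. Thus $B_\alpha=H^{++}=0$, and similarly $B_\beta=H^{--}=0$. Moreover $C$ and $H^{+-}$ depend only on the product $ab$; write $C(a,b)=\varrho(ab)$. By \eqref{quad}, a further gauge transformation gives
\[
\bh^{(2)}=\sum_n\Lambda_n(\ba_n^{(2)})
\]
for finitely many linear maps $\Lambda_n$ of $\A$.

Denote by $\Lambda(\xi,\zeta)(bc)$ the symbol of $\bh^{(2)}$ on $\bp=be^{\xi x}$, $\bq=ce^{\zeta x}$. Then
\begin{equation}\label{sym}
\Lambda(\xi,-\xi)=-\sum_n(n-1)2^{1-n}\xi^{n-2}\Lambda_n,
\end{equation}
and the symbol of $\bF^{(2)}$ is $\big[\frac12(\xi-\zeta)\Lambda(\xi,\zeta)-\varrho\big](\kappa bc)$.

\step{2} {\it Degree three.} Take $\kappa=1$. Every $Z_a$ kills $\bh^{(2)}$ and $\bF^{(2)}$, so the cubic part of \eqref{ZC} is $L\bh^{(3)}+Y=\partial\bF^{(3)}$, where
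\[
Y=\alpha\big((2\bF^{(2)}-\bp\bq)\bp-\bh^{(2)}\bp_1\big)
-\beta\big((2\bF^{(2)}-\bp\bq)\bq+\bh^{(2)}\bq_1\big).
\]
On $\bp=a+be^{\xi x}$, $\bq=ce^{-\xi x}$ the symbols of $L\bh^{(3)}$ and $\partial\bF^{(3)}$ vanish. In the symbol of $Y$ the two terms containing $\Lambda(0,-\xi)$ cancel. With $\chi(w)=w+2\varrho(w)$, what remains is
\begin{equation}\label{res}
\alpha\big(a\chi(bc)+b\chi(ac)\big)=2\xi\,\alpha\big(a\,\Lambda(\xi,-\xi)(bc)\big).
\end{equation}
Again both sides vanish. By \eqref{sym}, $\alpha(a\Lambda_n(w))=0$ for all $a,w$. Taking $b=a$ invertible and $c=w/a$ gives $\alpha(a\chi(w))=0$. This extends to all $a$, because the units span $\A$. The substitution $\bp=ce^{\xi x}$, $\bq=a+be^{-\xi x}$ gives \eqref{res} with $\beta$ in place of $\alpha$. Hence $\chi$ and all $\Lambda_n$ take values in the ideal
\[
I=\{w\in\A:\ \alpha(w\A)=\beta(w\A)=0\}.
\]

\step{3} {\it The linear term.} The maps $\alpha,\beta$ induce maps $\bar\alpha,\bar\beta$ of $\bar\A=\A/I$. There $\chi=0$, that is,
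\begin{equation}\label{alg}
\bar\alpha\big(a\bar\beta(b)\big)+\bar\beta\big(b\bar\alpha(a)\big)=-\tfrac12ab.
\end{equation}
Let $K=\ker\bar\alpha$, and let $K\bar\A$ be the ideal it generates. Taking $a\in K$ in \eqref{alg} shows that $K\bar\A\subseteq\bar\alpha(K\bar\A)$. By dimension, $\bar\alpha$ is injective on $K\bar\A\supseteq K$, so $K=0$. Now $B_\alpha=0$ gives $\bar\alpha(a)b=a\bar\alpha(b)$, so $\bar\alpha$ is multiplication by some $\mu$. Likewise $\bar\beta$ is multiplication by some $\nu$, and \eqref{alg} gives $4\mu\nu=-1$. Thus $I,\alpha,\beta,\Lambda_n$ are data of the kind used in \eqref{NF}.

\step{4} {\it Higher degrees.} Let $\bh_*$ be the perturbation \eqref{NF} with these data, as a series in its covariant jets. It agrees with $\bh$ in degrees one and two. Suppose they agree in all degrees below $n\ge3$. Then so do the corresponding series $\bF$, and the degree $n$ part of \eqref{ZC} gives $L(\bh^{(n)}-\bh_*^{(n)})\equiv0$. By \eqref{inj}, a gauge transformation starting in degree $n$ removes the difference. The composition of these transformations converges degree by degree.

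Finally, suppose $\bg$ relates two perturbations \eqref{NF}. Their linear terms contain no derivatives, so they coincide and $\bg^{(1)}=0$. Their quadratic terms then differ by a total derivative, and \eqref{sym} shows that the $\Lambda_n$ coincide. This proves Theorem \ref{formal}. \qed

\begin{remark}
For $\A=\DD$ it is enough to assume that the single flow $m=2$, $\kappa=1+\eta$ is consistent, so the classification also applies with the initial data of \cite{SLJM}. Step 1 is unchanged, because $\kappa$ generates $\DD$ and $\kappa\otimes1+1\otimes\kappa$ is invertible. Since $L_\eta$ lowers the degree in $(r,s)$, \eqref{inj} holds for $L+L_\eta$, which settles Step 4.

In Step 2 we have $(L+L_\eta)\bh^{(3)}+Y+Y_\eta\equiv0$. Here $Y$ is built from the trilinear maps $\alpha(a\chi(bc))$, $\alpha(a\Lambda_n(bc))$ and their $\beta$-analogues, and $Y_\eta$ from the same maps with one argument multiplied by $\eta$. If these maps are not all zero, let $d$ be their highest degree in the $\eta$-components of $a,b,c$. Then $Y_\eta$ has degree less than $d$ in $(r,s)$. By \eqref{inj}, $\bh^{(3)}$ has degree at most $d$ in $(r,s)$ modulo total derivatives. The parts of degree $d$ therefore satisfy \eqref{res} and vanish as before, a contradiction.
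\end{remark}

\subsection{Polynomial perturbations}

We next decide which normal forms can come from polynomials. Degrees now refer to ordinary derivatives.

\begin{lemma}
Let $h$ be a differential polynomial in $p,q$ without constant term, and let $h\equiv\sum_{n=2}^N\delta_na_n$ with $\delta_N\ne0$. Then $N=2$. The same holds if each $a_n$ is replaced by its part \eqref{quad} quadratic in the covariant jets.
\end{lemma}

\begin{proof}
Suppose $N\ge3$, and let $d=\deg h$. The quadratic terms on the right are not a total derivative, so $d\ge2$. Expand the covariant jets. By weight, a monomial of $a_n$ with $j$ factors from $h,h_x,\dots$ has $j\le n-2$ and at most $n-j$ other factors. Its degree in $p,q$ is thus at most $n+j(d-1)$. The maximum $2+(N-2)d$ exceeds $d$ and is attained only by the term $-\frac12(N-1)pq(-h)^{N-2}$. Hence $pq\,(h^{(d)})^{N-2}\equiv0$.

A nonzero total derivative has positive order and has degree one in its highest derivatives. So $N=3$, and
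\[
(1-\delta_3pq)h\equiv-\tfrac12\delta_2pq+\tfrac14\delta_3(pq_x-qp_x).
\]
Put $p=z$ and $q=1/(\delta_3z)$, with $z=e^{2vx}$. A total derivative has no $z^0$ term, so $v+\delta_2/(2\delta_3)=0$ for every $v$, which is absurd.
\end{proof}

For $\A=\mathbb C$, this Lemma and Step 1 below give the scalar statement made in the Introduction.

Let now $\A=\DD$, and let $\bh=h+\eta k$ be polynomial and admissible. By Theorem \ref{formal} there is a formal series $\bg=g+\eta g'$ with
\begin{equation}\label{gen}
\bh-D\bg=\alpha(e^{-2\bg}\bp)+\beta(e^{2\bg}\bq)+\sum_n\Lambda_n(\ba_n).
\end{equation}

\step{1} {\it The case $I\ne\DD$.} Here $I\subseteq(\eta)$, and reduction modulo $\eta$ gives
\begin{equation}\label{levi}
h-Dg=\mu_0pe^{-2g}+\nu_0qe^{2g},\qquad\mu_0,\nu_0\in\mathbb C,\quad4\mu_0\nu_0=-1.
\end{equation}
By induction on the degree, the orders of the $g^{(n)}$ are bounded by the order of $h$. Suppose $g\ne0$, and let $y$ be a jet variable of highest order occurring in $g$. Differentiating \eqref{levi} with respect to $y_x$ gives $\partial g/\partial y=\partial h/\partial y_x$. So $g$ and $Dg$ are polynomials in $y$ over the field of fractions of formal series in the other variables. Then \eqref{levi} makes $e^{2g}$ an algebraic function of $y$. This is impossible for the exponential of a nonconstant polynomial.

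Hence $g=0$ and $h=\mu_0p+\nu_0q$. By \eqref{NFF}, the equations for $p,q$ are closed. The hierarchy is a triangular extension of the Levi hierarchy.

\step{2} {\it The case $I=\DD$: the function $h$.} Now $\alpha=\beta=0$, so $D\bg$, and hence $\bg$, is polynomial. Writing $\Lambda_n(1)=\delta_n+\gamma_n\eta$ and $\Lambda_n(\eta)=\epsilon_n+\epsilon_n'\eta$, we have
\begin{equation}\label{hk}
h-Dg=\sum_n(\delta_na_n+\epsilon_ne_n),\qquad
k-Dg'=\sum_n(\gamma_na_n+\epsilon_n'e_n).
\end{equation}
Put $q=r=0$. Then $\bq=\eta s$, so $a_n=0$, and $e_n$ is the expression \eqref{quad} formed from $p,s,h$. The Lemma gives $\epsilon_n=0$ for $n\ge3$. Next put $r=s=0$ instead. Then $e_2=0$, and the Lemma gives $\delta_n=0$ for $n\ge3$. Thus
\[
h=\delta pq+\epsilon(ps+qr)+Dg,\qquad\delta=-\tfrac12\delta_2,\quad\epsilon=-\tfrac12\epsilon_2.
\]
If $\epsilon=0$, then by \eqref{NFF} the variables $\tilde p,\tilde q$ satisfy closed equations, those of the Kundu--Eckhaus hierarchy. The hierarchy is again triangular.

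\step{3} {\it The function $k$ when $\epsilon\ne0$.} Let $P_n(V,w)$ be the value of the classical density $a_n$ on $p=e^{2Vx}$, $q=we^{-2Vx}$. By \eqref{quad} and weight,
\[
P_n=-\tfrac12(n-1)wV^{n-2}+\text{terms of lower degree in }V.
\]
Set $P=\sum\gamma_nP_n$ and $Q=\sum\epsilon_n'P_n$. Substitute
\[
p=z,\quad q=w/z,\quad r=0,\quad s=y/z,\qquad D=2vz\,\partial/\partial z,
\]
with constants $w,y$, and compute modulo $v^2$. Write $k=k_0+vk_1$ and $g_0=g|_{v=0}$. Then
\[
V:=v-h=V_0+v(1-2z\,\partial g_0/\partial z),\qquad V_0=-\delta w-\epsilon y.
\]
Whenever $D\bh=0$, we have $\ba_n=P_n(V-\eta k,w+\eta y)$, and \eqref{hk} becomes
\begin{equation}\label{pw}
(1+Q_V)k=P+yQ_w+Dg'.
\end{equation}
This holds at $v=0$, where $D=0$. Since $1+Q_V(V_0,w)$ is a nonzero polynomial in $w,y$, it follows that $k_0$ does not depend on $z$. Therefore $D\bh=0$ modulo $v^2$, and \eqref{pw} holds modulo $v^2$.

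Take the coefficient of $vz^0$ in \eqref{pw}, and also the $y$-derivative of \eqref{pw} at $v=0$. With $\bar k_1$ the $z^0$ term of $k_1$, and with $P,Q$ evaluated at $(V_0,w)$, we get
\begin{align*}
(1+Q_V)\bar k_1+Q_{VV}k_0&=P_V+yQ_{Vw},\\
(1+Q_V)\,\partial_yk_0-\epsilon Q_{VV}k_0&=-\epsilon(P_V+yQ_{Vw})+Q_w.
\end{align*}
Hence $(1+Q_V)(\partial_yk_0+\epsilon\bar k_1)=Q_w$. As $\epsilon\ne0$, we have $\mathbb C[w,y]=\mathbb C[w,V_0]$, so $1+Q_V$ divides $Q_w$ in this ring.

Suppose the largest index $n$ with $\epsilon_n'\ne0$ is at least $3$. As a polynomial in $V$, $Q_w$ has a nonzero constant as leading coefficient. The leading coefficient of $1+Q_V$ is $1-\epsilon_3'w$ if $n=3$, and a nonzero multiple of $w$ if $n\ge4$. This contradicts divisibility. So $\epsilon_n'=0$ for $n\ge3$, and the gauge transformation $\bg$ turns \eqref{hk} into \eqref{fam}. This proves Theorem \ref{main}(a). \qed

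\subsection{Non-triangularity and inequivalence}

Consider the flow $m=2$, $\kappa=1$ of \eqref{fam}. It has no quadratic terms, and up to degree three it reads
\begin{align*}
\bp_t&=\tfrac12\bp_{xx}-2\bh^{(2)}\bp_x-\bh^{(2)}_x\bp+(2\bF^{(2)}-\bp\bq)\bp+\cdots,\\
\bq_t&=-\tfrac12\bq_{xx}-2\bh^{(2)}\bq_x-\bh^{(2)}_x\bq-(2\bF^{(2)}-\bp\bq)\bq+\cdots.
\end{align*}
Put $\vartheta_\xi=\xi x+\frac12\xi^2t$. We call $(\bp,\bq)=(be^{\vartheta_\xi},0)$ and $(0,ce^{-\vartheta_\xi})$ \emph{waves}. Let $\ve_1,\ve_2,\ve_3$ be commuting parameters with $\ve_i^2=0$, and let $\ve=\ve_1\ve_2\ve_3$. A sum of two waves with coefficients $\ve_1,\ve_2$ is an exact solution. The symbols found in Section 3.1 give two further exact solutions:
\begin{equation}\label{three}
\begin{aligned}
\bp&=(\ve_1a+\ve t\Theta)e^{\vartheta_\zeta}+\ve_2be^{\vartheta_\xi},&\quad\bq&=\ve_3ce^{-\vartheta_\xi};\\
\bp&=\ve_2be^{\vartheta_\xi},&\bq&=(\ve_1a-\ve t\Theta)e^{-\vartheta_\zeta}+\ve_3ce^{-\vartheta_\xi},
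\end{aligned}
\end{equation}
where
\[
\Theta=2a\big[(\xi-\zeta)\Lambda(\xi,-\xi)(bc)-bc\big].
\]
In the first solution, for example, the terms with $\Lambda(\zeta,-\xi)(ac)$ carry the factor $-2\xi-(\zeta-\xi)+(\zeta+\xi)=0$.

A change of variables to the form \eqref{tri} would provide series $y=(y_1,\dots,y_l)$ in $\R$, $1\le l\le3$, which vanish at $\bar u=0$ and satisfy a closed system $y_t=\Psi(y)$. Their linear part $\Gamma(D)\bar u$ would have a symbol $\Gamma(\xi)$ of generic rank $l$. We show that no such $y$ exists.

Let $\Psi_1(D)$ be the linear part of $\Psi$, and let $\Sigma=\mathrm{diag}(1,-1,1,-1)$. Then $\Psi_1(\xi)\Gamma(\xi)=\frac12\xi^2\Gamma(\xi)\Sigma$, and so $\Psi_1(\xi)^2=\frac14\xi^4$. Consequently a nonzero solution $(y_*+ty_{**})e^{\xi x+\omega t}$ of $y_t=\Psi_1(D)y$ with $\xi\ne0$ has $\omega=\pm\frac12\xi^2$ and $y_{**}=0$. Also $\ker\Gamma(\xi)$ is nonzero and $\Sigma$-invariant for $\xi\ne0$. So there is a nonzero wave, with $\xi\ne0$, that is annihilated by $\Gamma(D)$. Call such a wave \emph{invisible}.

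Evaluate $y$ on the sum of this wave and any second wave. The mixed coefficient of $y$ solves the linear equation $y_t=\Psi_1(D)y$. For a generic second wave number it violates the dispersion relation, so it is zero. By continuity it is zero for every second wave.

Now use the invisible wave as the $b$-wave or the $c$-wave in \eqref{three}, and choose the other amplitude so that $bc=\eta$. This is possible because every nonzero element of $\DD$ divides $\eta$. All coefficients of $y$ that contain the parameter of the invisible wave vanish, except possibly that of $\ve$. The coefficient of $\ve$ thus solves the linear equation, and for $\zeta\neq0$ it has no term proportional to $t$. Hence both waves of amplitude
\[
\Theta=2a\big[(\xi-\zeta)(\epsilon+\epsilon'\eta)-\eta\big]
\]
with phases $\pm\vartheta_\zeta$ are invisible. For $\zeta\ne\xi$ the bracket is a unit, since $\epsilon\ne0$, and $a$ is arbitrary. So $\Gamma=0$, a contradiction.

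Finally, let $y=\bar u+{}$terms of higher degree map one flow of the family to another. Neither flow has quadratic terms, so the two-wave argument shows that $y$ has none. On the first solution \eqref{three}, the coefficient of $\ve$ in the $\bp$-equation then shows that the two flows have the same $\Theta$. By \eqref{sym} they have the same parameters. This proves Theorem \ref{main}(c). \qed

\section{Bi-Hamiltonian structure}

Let $I=\A$ and assume \eqref{chain}. Suppose that $\A$ has a linear form $\tau$ for which $\tau(ab)$ is nondegenerate. For $\DD$ take $\tau(a+\eta e)=e$, the form underlying the component-trace identity. We work with Schwartz potentials on the line and with $D^{-1}=\frac12(\int_{-\infty}^x-\int_x^\infty)$. A covector $\psi=(Y,X)$ acts on a variation by $\int\tau(Y\delta\bp+X\delta\bq)\,dx$. Define
\[
J\psi=\begin{bmatrix}2X\\-2Y\end{bmatrix},\qquad
M_{\bh}\psi=\begin{bmatrix}(D-2\bh)X+2\bp\theta\\(D+2\bh)Y-2\bq\theta\end{bmatrix},\qquad
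\theta=D^{-1}(\bp Y-\bq X).
\]

For $\A=\mathbb C$, $J$ and $M_0$ are the classical AKNS pair \cite{Magri}. We check that $B=M_0+zJ$ is Hamiltonian for every constant $z$ and every $\A$. We have
\[
\langle\psi_1,M_0\psi_3\rangle=\int\tau\big(Y_1X_{3,x}+X_1Y_{3,x}+2\theta_{1,x}\theta_3\big)dx,
\]
so $B$ is skew-symmetric. Put $n_i=\bp Y_i+\bq X_i$. The variation of $\theta_{i,x}$ along $B\psi_j$ is
\[
N_{ij}=Y_iX_{j,x}-X_iY_{j,x}+2\theta_jn_i+2z(Y_iX_j+X_iY_j),
\]
and $N_{12}-N_{21}=D(Y_1X_2-X_1Y_2)+2(\theta_2n_1-\theta_1n_2)$. The terms with $n_i$ cancel in the cyclic sum, so
\begin{align*}
\sum_{\rm cyc}\langle\psi_1,B'[B\psi_2]\psi_3\rangle
&=2\int\tau\Big(\sum_{\rm cyc}\theta_3(N_{12}-N_{21})\Big)dx\\
&=-2\int\tau\Big(\sum_{\rm cyc}(\bp Y_3-\bq X_3)(Y_1X_2-X_1Y_2)\Big)dx=0.
\end{align*}
The last sum is a determinant with linearly dependent rows. This is the Jacobi identity.

Next introduce, following \cite{K84,K06}, the nonlocal transformation
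\begin{equation}\label{G}
\hat\bp=e^{-2\varphi}\bp,\qquad\hat\bq=e^{2\varphi}\bq,\qquad\varphi=D^{-1}\bh.
\end{equation}
Hats will denote the unperturbed quantities formed from $\hat\bp,\hat\bq$. Since $D^j\hat\bp=e^{-2\varphi}\bp_j$ and $D^j\hat\bq=e^{2\varphi}\bq_j$, we have $\ba_n=\hat\ba_n$, so $\varphi=D^{-1}\sum\Lambda_n(\hat\ba_n)$.

Conversely, given $\hat\bp,\hat\bq$, define $\varphi$ by this last formula and $\bp,\bq$ by \eqref{G}. Then $D\varphi$ solves \eqref{NF}, and so equals $\bh$ by the uniqueness noted after \eqref{chain}. Thus \eqref{G} is a bijection of the Schwartz space, smooth in both directions. Along \eqref{flow} we have $\varphi_t=\bF$, so the flows become
\[
\hat\bp_t=2\kappa\hat\bb_{m+1},\qquad\hat\bq_t=-2\kappa\hat\bc_{m+1}.
\]

Let $R$ be the Gateaux derivative of $\sum\Lambda_n(\ba_n)$ with respect to $\bp,\bq$ at fixed $\bh$, and put $\bn=(2\bp,-2\bq)^T$. The derivative of the inverse of \eqref{G} is $TE$, where
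\[
E=\mathrm{diag}(e^{2\varphi},e^{-2\varphi}),\qquad T=1+\bn D^{-1}R,\qquad T^{-1}=1-\bn D^{-1}\bh',
\]
and $\bh'$ is the Gateaux derivative of $\bh$. The operator $E$ fixes $J$ and carries $M_0$, formed from the hatted variables, to $M_{\bh}$. Invertible transformations preserve Hamiltonian pairs, and the ratio of a Hamiltonian pair is hereditary \cite{FF}. Hence
\begin{equation}\label{pair}
\bar J=TJT^*,\qquad\bar M=TM_{\bh}T^*
\end{equation}
are compatible Hamiltonian operators, with hereditary recursion operator $\Phi=TM_{\bh}J^{-1}T^{-1}$. All their coefficients are differential polynomials in $\bar u$. For $h=\epsilon(ps+qr)$ and $k=0$, formula \eqref{pair} gives $\bar J=J-2\epsilon\,nD^{-1}n^T$ with $n=2(p,-q,r,-s)^T$, which is the operator of \cite{SLJM}.

The trace identity \cite{Tu} gives, for the scalar hierarchy,
\[
\delta a_{m+2}\equiv-\tfrac12(m+1)(c_{m+1}\delta p+b_{m+1}\delta q).
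\]
Being a polynomial identity, this holds over $\A$ in the hatted variables. So the functionals
\[
\bar{\mathcal H}_{m,\kappa}=-\frac2{m+1}\int\tau(\kappa\ba_{m+2})\,dx,\qquad m\ge0,
\]
have gradients $\kappa(\hat\bc_{m+1},\hat\bb_{m+1})$ in those variables. Using \eqref{rec} and returning to $\bar u$, we obtain for the flows \eqref{flow}
\begin{equation}\label{biH}
\bar u_t=\bar J\,\frac{\delta\bar{\mathcal H}_{m,\kappa}}{\delta\bar u}
=\bar M\,\frac{\delta\bar{\mathcal H}_{m-1,\kappa}}{\delta\bar u},\qquad m\ge1.
\end{equation}
Moreover, since each $\omega_{i,j}$ is a total derivative,
\[
\{\bar{\mathcal H}_{i,\kappa},\bar{\mathcal H}_{j,\kappa'}\}_{\bar J}
=-2\int\tau(\kappa\kappa'\omega_{i+1,j+1})\,dx=0.
\]
By \eqref{biH} the brackets for $\bar M$ vanish too, and the flows commute. As $m$ varies and $\kappa$ runs through a basis of $\A$, the gradients are linearly independent, because their linear parts are $\kappa((-D/2)^m\bq,(D/2)^m\bp)$. This completes the proof of Theorem \ref{main}(b). \qed

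\section{Conclusions and discussions}

The completion of \cite{SLJM} belongs to the infinite-parameter family \eqref{fam}, and this family contains, up to gauge, every genuinely non-triangular polynomial completion of the form \eqref{U}. The term $ps+qr$ in $h$ is the only source of non-triangularity, while $k$ can carry any combination of the AKNS conserved densities. The further perturbations $h=\sum_{j\ge1}\epsilon_jD^j(ps+qr)$ suggested in \cite{SLJM} are admissible but give nothing new. They are total derivatives of gauge invariants, so an invertible local gauge transformation returns them to the unperturbed coupling.

The three block matrix algebras listed at the end of \cite{SLJM} have, for traceless $2\times2$ blocks, the form $\mathrm{sl}(2)\otimes\A$ with $\A$ commutative. Theorem \ref{formal} therefore classifies their diagonal perturbations as well. Condition \eqref{chain} supplies polynomial ones, which are bi-Hamiltonian whenever $\A$ has a nondegenerate form $\tau$.

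We note the limits of these results. The perturbations are assumed to be independent of $\lambda$ and regular at $\bar u=0$. Non-triangularity refers to local changes of variables; the nonlocal map \eqref{G} does relate each completion to the coupling, and so transfers solutions between them. In the triangular cases of Section 3.2 we determined $h$ explicitly, but $k$ only through the normal form \eqref{NF}. For algebras other than $\mathbb C$ and $\DD$, we have not determined which normal forms have polynomial representatives.

\begin{thebibliography}{99}

\bibitem{MF} W.X. Ma, B. Fuchssteiner, Integrable theory of the perturbation equations, Chaos, Solitons and Fractals 7 (1996) 1227-1250.

\bibitem{MC} W.X. Ma, M. Chen, Hamiltonian and quasi-Hamiltonian structures associated with semi-direct sums of Lie algebras, J. Phys. A: Math. Gen. 39 (2006) 10787-10801.

\bibitem{MZ} W.X. Ma, Y. Zhang, Component-trace identities for Hamiltonian structures, Appl. Anal. 89 (2010) 457-472.

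\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, H. Segur, The inverse scattering transform-Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974) 249-315.

\bibitem{SLJM} S.F. Shen, C.X. Li, Y.Y. Jin, W.X. Ma, Completion of the Ablowitz-Kaup-Newell-Segur integrable coupling, arXiv:1706.04308.

\bibitem{YLS} Y.Q. Yao, C.X. Li, S.F. Shen, Completion of the integrable coupling systems, arXiv:1711.04073.

\bibitem{WFM} H.Y. Wei, E.G. Fan, W.X. Ma, Completion of the Guo-hierarchy integrable coupling with self-consistent sources in a nonlinear wave system, East Asian J. Appl. Math. 12 (2022) 521-534.

\bibitem{HMXZ} B.B. Hu, W.X. Ma, T.C. Xia, L. Zhang, Nonlinear integrable couplings of a generalized super Ablowitz-Kaup-Newell-Segur hierarchy and its super bi-Hamiltonian structures, Math. Meth. Appl. Sci. 41 (2018) 1565-1577.

\bibitem{K84} A. Kundu, Landau-Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. 25 (1984) 3433-3438.

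\bibitem{SC} A.O. Smirnov, A.A. Caplieva, The vector form of Kundu-Eckhaus equation and its simplest solutions, arXiv:2211.12895.

\bibitem{K06} A. Kundu, Integrable hierarchy of higher nonlinear Schr\"odinger type equations, SIGMA 2 (2006) 078, arXiv:nlin/0512016.

\bibitem{Levi} D. Levi, A. Sym, S. Wojciechowski, A hierarchy of coupled Korteweg-de Vries equations and the normalisation conditions of the Hilbert-Riemann problem, J. Phys. A: Math. Gen. 16 (1983) 2423-2432.

\bibitem{SZ} I.A.B. Strachan, D.F. Zuo, Frobenius manifolds and Frobenius algebra-valued integrable systems, Lett. Math. Phys. 107 (2017) 997-1026.

\bibitem{FNR} H. Flaschka, A.C. Newell, T. Ratiu, Kac-Moody Lie algebras and soliton equations II, Physica D 9 (1983) 300-323.

\bibitem{ZS} V.E. Zakharov, E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283-320.

\bibitem{GD} I.M. Gel'fand, L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, Russian Math. Surveys 30:5 (1975) 77-113.

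\bibitem{Magri} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. 19 (1978) 1156-1162.

\bibitem{FF} B. Fuchssteiner, A.S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D 4 (1981) 47-66.

\bibitem{Tu} G.Z. Tu, The trace identity, a powerful tool for constructing the Hamiltonian structure of integrable systems, J. Math. Phys. 30 (1989) 330-338.

\end{thebibliography}
\end{document}
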